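# Cayley Transformation, Fermion Field and Casimir Effect in a Box with Bag Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Casimir effect of a massless Dirac field in a rectangular box has been computed from antiperiodic conditions, which reproduce the MIT bag model only when a single direction is confined. We impose the bag condition itself on every wall of an $N$-dimensional box at arbitrary temperature. Reflection at a wall is described by a Cayley transform, which we prove to be a contraction. This gives an exact determinant formula for the free energy and shows that each pressure increases strictly with the corresponding side and with the temperature. For a rectangular wave guide the determinant is found explicitly. The square guide has positive Casimir energy and repulsive pressure, opposite in sign to the antiperiodic result. For a three-dimensional box at zero temperature, the pressure on a face is attractive for every length if the aspect ratio of that face is at most a critical number, which lies between 1.53 and 1.58. Otherwise it changes sign exactly once.

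## 1. Introduction

Queiroz, da Silva, Khanna, Revzen and Santana [1] used a generalized Bogoliubov transformation to obtain the thermal energy-momentum tensor of a massless fermion in an $N$-dimensional box. They found that the sign of the pressure depends on the ratios of the sides. Their field is antiperiodic, with period $2L_j$ in each confined direction, and this condition stands in for that of the MIT bag model [2]. Here we treat the bag condition itself.

For two parallel plates the replacement is exact. It gives Johnson's attractive force [3] and the known thermal corrections [4]. For wave guides and boxes it was developed further in [5]. The equivalent half-integer momenta $(n_j+\frac12)\pi/L_j$ were used by Seyedzahedi, Saghian and Gousheh [6] at zero temperature, and by Mo and Jia [7] for all sides and temperatures. In these treatments the vacuum energy is negative, the square guide is attractive at zero temperature, and a long box pushes its end faces outward.

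The bag conditions on adjacent walls, however, involve anticommuting matrices, and the variables do not separate. This is well known in spectral theory, where work on the rectangle has concentrated on the lowest eigenvalue [8,9]. To our knowledge, neither the Casimir energy of the bag rectangle or box nor its sign has been obtained. We show that all three statements at the end of the previous paragraph fail for a square cross-section with bag walls.

Several ingredients have precedents. The closest is Hucht's solution of the Ising rectangle [10]. It concerns a different operator, but also splits the free energy into a strip term, an end term and a determinant of Cauchy type. Attraction has been derived from positivity for bosonic mirror pairs [11] and pistons [12]. Our contour integration is a version of the residue method for wave guide junctions [13]. The use of the exchange symmetry at the square is in the spirit of the modular bootstrap [14].

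In Section 2 we define the free energy, construct the reflection operator and recover the result for plates. In Section 3 we derive the formula for an $N$-dimensional box (Result 1) and evaluate it for two confined directions (Result 2). In Section 4 we determine the signs for the wave guide and the box in three dimensions (Results 3 and 4). Section 5 contains final remarks.

## 2. Bag condition and Cayley transformation

Let $\alpha_1,\dots,\alpha_N,\beta$ be anticommuting Hermitian $d\times d$ matrices with unit square, with $d=4$ for $N=3$. Put $B_j=-i\beta\alpha_j$. We confine $r\le N$ coordinates to $0<x_j<L_j$ and consider

$$
H_r=-i\sum_{j=1}^r\alpha_j\partial_j,\qquad B_j\psi=-\psi\ \text{ at }x_j=0,\qquad B_j\psi=\psi\ \text{ at }x_j=L_j . \tag{1}
$$

We set $H_0=0$ on $\mathbb C^d$. We use Pankrashkin's theorem [15]: on a bounded convex domain, the Dirac operator is self-adjoint on the spinors of Sobolev class $H^1$ that obey the bag condition. The frequencies of the field are $\sqrt{\lambda^2+p^2}$, where $\lambda$ runs over the eigenvalues of $H_r$ and $p\in\mathbb R^{N-r}$.

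On this domain

$$
\|H_r\psi\|^2=\sum_j\|\partial_j\psi\|^2,\qquad \|\partial_j\psi\|\ge \frac{\pi}{2L_j}\|\psi\| . \tag{2}
$$

It suffices to check the equality for smooth spinors vanishing near the edges, which are dense because edges have zero capacity. The cross terms integrate to $\psi^\dagger\alpha_i\alpha_j\partial_j\psi$ on the faces normal to $x_i$, with $i\neq j$. This vanishes, since $\psi$ and $\partial_j\psi$ lie in the same eigenspace of $B_i$, and $\alpha_i\alpha_j$ anticommutes with $B_i$. The inequality holds because each eigencomponent of $B_j$ vanishes on one face. In particular, the eigenvalues of $H_r^2$ are bounded below by those of the Neumann Laplacian.

**The free energy.** The heat trace has the form

$$
K_r(t)=\operatorname{Tr}e^{-tH_r^2}=K_r^0(t)+R_r(t),\qquad K_r^0=\sum_{J\subset\{1,\dots,r\}}a_J\prod_{j\in J}\frac{L_j}{\sqrt{4\pi t}}, \tag{3}
$$

where the $a_J$ are pure numbers and $R_r=O(e^{-c/t})$ as $t\to0$.

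To see this, cut off the Fourier transform of $e^{-\lambda^2}$ smoothly between $\ell/2$ and $\ell$, and call the resulting function $f_\ell$. No current crosses the walls, so $e^{isH_r}$ propagates with speed at most one. If all $L_j>2\ell$, lengthening the box only inserts a translation-invariant slab. Hence $\operatorname{Tr}f_\ell(H_r)$ is a polynomial of degree at most one in each $L_j$.

Since $|f_\ell(\lambda)-e^{-\lambda^2}|\le Ce^{-c\ell^2}(1+\lambda^2)^{-r}$, this polynomial differs from $K_r(1)$ by at most $Ce^{-c\ell^2}\prod(1+L_j)$. Comparing $\ell$ with $\ell+1$ at $L_j\in\{3\ell,4\ell\}$ shows that its coefficients converge with Gaussian errors. The scaling $K_r(t;L)=K_r(1;L/\sqrt t)$ then gives (3).

In the regulated sum of the zero-point energies, $K_r^0$ produces only powers of the cutoff and no logarithm. The finite part, which is also the zeta-function value, is

$$
E_r=\frac12\int_0^\infty\frac{dt}{t}\,\frac{R_r(t)}{(4\pi t)^{(N+1-r)/2}} . \tag{4}
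$$

The free energy and the pressure on the faces normal to $x_r$ are

$$
F_r=E_r-T\int\!\frac{d^{N-r}p}{(2\pi)^{N-r}}\sum_\lambda\ln\!\big(1+e^{-\sqrt{\lambda^2+p^2}/T}\big),\qquad P_r=-\frac1A\frac{\partial F_r}{\partial L_r},
$$

with $A=L_1\cdots L_{r-1}$. Energies are per unit volume of the unconfined directions, and $P_r<0$ means attraction. As in [1], only the interior field is counted and the black-body term is kept.

Define

$$
W_r(\kappa)=-\frac12\int_0^\infty\frac{dt}{t}e^{-\kappa^2t}R_r(t),\qquad
\langle f\rangle_r=T\sum_{n\in\mathbb Z}\int\!\frac{d^{N-r}p}{(2\pi)^{N-r}}\,f\big(\sqrt{\nu_n^2+p^2}\big),
$$

where $\nu_n=(2n+1)\pi T$. At $T=0$, $T\sum_n$ becomes $\int d\nu/2\pi$. The function $W_r$ decays exponentially in $\kappa$. The Poisson formula $T\sum_ne^{-t\nu_n^2}=(4\pi t)^{-1/2}\sum_{l\in\mathbb Z}(-1)^le^{-l^2/4T^2t}$ gives

$$
F_r=F_r^0-\langle W_r\rangle_r,\qquad F_r^0=\int_0^\infty\frac{dt}{t}\frac{K_r^0(t)}{(4\pi t)^{(N+1-r)/2}}\sum_{l\ge1}(-1)^le^{-l^2/4T^2t}. \tag{5}
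$$

**Reflection at a wall.** Write $z,L,\alpha,B$ for $x_r,L_r,\alpha_r,B_r$. Let $H_\perp=H_{r-1}$ act on the cross-section $\Sigma$. The matrix $\alpha$ preserves the domain of $H_\perp$ and anticommutes with it. For $\kappa>0$, the equation $(H_r-i\kappa)\psi=f$ reads

$$
(\partial_z+h)\psi=i\alpha f,\qquad h=i\alpha H_\perp+\kappa\alpha,\qquad h^2=\Lambda^2,\quad \Lambda=\sqrt{H_\perp^2+\kappa^2}.
$$

The operator $h$ is self-adjoint. Put $\sigma=h/\Lambda$ and $\Pi_\pm=(1\pm\sigma)/2$.

Since $Bh=\sum_{j<r}B_j\partial_j-i\kappa\beta$, the conditions on the side walls give

$$
\operatorname{Re}\langle B\varphi,h\varphi\rangle=\frac12\int_{\partial\Sigma}|\varphi|^2\ge0 \tag{6}
$$

for $\varphi$ in the domain of $h$. Let $Bu=\pm u$ and $\varphi=(h-is)^{-1}u$ with $s>0$. Then

$$
\pm\Big\langle u,\frac{h}{h^2+s^2}u\Big\rangle=\operatorname{Re}\langle Bu,\varphi\rangle=\operatorname{Re}\langle h\varphi,B\varphi\rangle\ge0 .
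$$

Integration over $s$ gives $\pm\langle u,\sigma u\rangle\ge0$, that is, $B\sigma+\sigma B\ge0$. The unitary operator $V=B\sigma$ therefore has its spectrum in the closed right half-plane. Its Cayley transform

$$
S=(V-1)(V+1)^{-1}\qquad\text{satisfies}\qquad S^*=-S,\quad \|S\|\le1 . \tag{7}
$$

From $\sigma V\sigma=V^{-1}$ we get $\sigma S=-S\sigma$ and $B(1+S)=(1+S)\sigma$. The conditions on the two end walls are thus equivalent to

$$
\Pi_+\psi(0)=S\Pi_-\psi(0),\qquad \Pi_-\psi(L)=S\Pi_+\psi(L). \tag{8}
$$

Set $X=e^{-L\Lambda}$ and $Y=X^{1/2}\Pi_+S\Pi_-X^{1/2}$. Both are trace class, and we define

$$
\Delta(\kappa,L)=\det(1-SX)=\det(1+Y^*Y). \tag{9}
$$

**The resolvent.** Let $\psi_0$ be the decaying solution on the whole $z$-axis, with $f$ extended by zero. Put

$$
\Gamma(z)=e^{-z\Lambda}\Pi_++e^{-(L-z)\Lambda}\Pi_-,\qquad \tilde\Gamma(z)=e^{-(L-z)\Lambda}\Pi_+-e^{-z\Lambda}\Pi_- .
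$$

Then $\psi=\psi_0+\Gamma\xi$ for some $\xi$, and $\psi_0(0)+\psi_0(L)=\int_0^L\tilde\Gamma\, i\alpha f\,dz$. Conditions (8) say that $\xi=S(\psi_0(0)+\psi_0(L)+X\xi)$. Hence

$$
\xi=M\int_0^L\tilde\Gamma\,i\alpha f\,dz,\qquad M=(1-SX)^{-1}S .
$$

Because $\alpha$ commutes with $\Lambda$,

$$
\int_0^L\tilde\Gamma\alpha\Gamma\,dz=\frac{L\kappa}{\Lambda}X+(1-X^2)\Omega,\qquad \Omega=-\frac{iH_\perp}{2\Lambda^2}.
$$

Let $Q_j$ be the eigenprojections of $H_\perp^2$, of rank $d_j$, and let $\omega_j$ be the corresponding values of $\Lambda$. Using $\kappa(H_r^2+\kappa^2)^{-1}=\operatorname{Im}(H_r-i\kappa)^{-1}$, we find

$$
\kappa\operatorname{Tr}Q_j(H_r^2+\kappa^2)^{-1}Q_j=\frac{\kappa Ld_j}{2\omega_j}+t_j+\operatorname{Re}\operatorname{Tr}Q_j\mathcal I, \tag{10}
$$

where

$$
t_j=\operatorname{Re}\operatorname{Tr}Q_jS\Omega,\qquad \mathcal I=M\frac{L\kappa}{\Lambda}X+(M-S)\Omega-MX^2\Omega .
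$$

Here $t_j$ does not depend on $L$, and $\mathcal I$ is trace class. We claim that

$$
\operatorname{Tr}\mathcal I=\partial_\kappa\ln\Delta . \tag{11}
$$

Direct differentiation gives $\partial_\kappa\sigma=2\sigma\Omega$. Hence $\partial_\kappa V=2V\Omega$ and $\partial_\kappa S=(1+S)\Omega(1-S)$. With $Z=X(1-SX)^{-1}$,

$$
\partial_\kappa\ln\Delta=\operatorname{Tr}M\frac{L\kappa}{\Lambda}X-\operatorname{Tr}(1-S)Z(1+S)\Omega .
$$

Now $Z=X+XMX$, $ZS=XM$, $SZ=MX$ and $SZS=M-S$. Also $\Omega$ commutes with $X$, and $\operatorname{Tr}X\Omega=0$ because the spectrum of $H_\perp$ is symmetric. Substitution gives (11).

The familiar cases follow at once. For $N=3$ and $r=0$, Eq. (5) is the Stefan–Boltzmann law $F_0=-7\pi^2T^4/180$. For $r=1$ we have $\Lambda=\kappa$, $\Omega=0$ and $S^2=-1$, and (10) and (11) give

$$
W_1=\ln\Delta=\frac d2\ln(1+e^{-2L\kappa}).
$$

For $N=3$ this is Johnson's energy $E_1=-c_0/L^3$, with $c_0=7\pi^2/2880$.

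## 3. Confinement in Higher Dimensions

For $r\ge2$ the sum of (10) over $j$ diverges, and we proceed as follows. Let $\delta$ denote the difference between two values of $L$; it removes $t_j$. Divide (10) by $\kappa$ and differentiate $m\ge r$ times with respect to $s=\kappa^2$.

The sums over $j$ of the left side and of the first term on the right now converge locally uniformly. Hence so does the sum of the differentiated last term. The undifferentiated last term also has a convergent sum, so the derivatives commute with the summation. By (11),

$$
2(-\partial_s)^m\partial_s\,\delta\ln\Delta=\delta\int_0^\infty t^me^{-st}\Big[K_r-\frac{LK_{r-1}}{\sqrt{4\pi t}}\Big]dt .
$$

Put $\bar W_{r-1}(\kappa)=\int W_{r-1}(\sqrt{\kappa^2+k^2})\,dk/2\pi$ and $\Xi=\delta[W_r-L\bar W_{r-1}-\ln\Delta]$. By (3), $\partial_s^{m+1}\Xi$ is a finite sum of powers of $s$. So $\Xi$ is a finite sum of powers and of powers times $\ln s$. But $\Xi$ decays exponentially, since

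$$
0\le\ln\Delta\le\operatorname{Tr}Y^*Y\le\tfrac12\operatorname{Tr}e^{-2L\Lambda}. \tag{12}
$$

Therefore $\Xi=0$, and also $\delta[K_r^0-LK_{r-1}^0/\sqrt{4\pi t}]=0$. Inserting both facts in (5) gives Eq. (14) below.

To study the dependence on $L$, choose orthonormal eigenvectors $f_n^\pm$ of $h$, with eigenvalues $\pm\omega_n$. Put $S_{nm}=\langle f_n^+,Sf_m^-\rangle$. The Cauchy–Binet formula gives

$$
\Delta=\sum_{|J|=|J'|}|\det S_{JJ'}|^2\exp\Big(-L\sum_{n\in J}\omega_n-L\sum_{m\in J'}\omega_m\Big), \tag{13}
$$

where $J,J'$ are finite sets of indices and the empty sets contribute 1.

For $r\ge2$ the operator $S$ is not compact. Indeed, take $\varphi_k=e^{ikx_1}\varphi$, with $\varphi$ smooth, compactly supported in $\Sigma$, and such that $i\alpha\alpha_1\varphi=\varphi$. Then $(h-k)\varphi_k$ is bounded, so $V\varphi_k-B\varphi_k\to0$ as $k\to\infty$. Since $B$ anticommutes with $i\alpha\alpha_1$, $B\varphi_k$ is orthogonal to $\varphi_k$. Thus $\|(V-1)\varphi_k\|\to\sqrt2\|\varphi\|$, although $\varphi_k\to0$ weakly.

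It follows that $\sum|S_{nm}|^2=\infty$. By (13), $\ln\Delta$ is strictly convex in $L$ and decreases from $+\infty$ to $0$. The same holds for $\langle\ln\Delta\rangle_r$, by (12) and monotone convergence.

For the dependence on temperature, rescale $x_r$ in (2). This gives $\partial_L\lambda^2=-2\|\partial_r\psi_\lambda\|^2/L$ for normalized eigenfunctions. Hence, with $\omega=\sqrt{\lambda^2+p^2}$,

$$
P_r(T)-P_r(0)=\frac1{AL}\int\!\frac{d^{N-r}p}{(2\pi)^{N-r}}\sum_\lambda\frac{\|\partial_r\psi_\lambda\|^2}{\omega\,(e^{\omega/T}+1)} .
$$

By (2), this is strictly increasing and unbounded in $T$. We have proved the following.

**Result 1.** *For $2\le r\le N$ and $T\ge0$,*

$$
F_r=L_rF_{r-1}+F_r^{\rm end}-\langle\ln\Delta\rangle_r,\qquad P_r=-\frac1A\Big[F_{r-1}+\big\langle|\partial_L\ln\Delta|\big\rangle_r\Big], \tag{14}
$$

*where $F_r^{\rm end}$ does not depend on $L_r$. As $L_r$ goes from $0$ to $\infty$, the pressure increases strictly from $-\infty$ to $-F_{r-1}/A$. It changes sign exactly once if $F_{r-1}<0$, and is always attractive if $F_{r-1}\ge0$. It also increases strictly and without bound with $T$.*

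**Two confined directions.** Let $r=2$, $L_1=a$, $L_2=b$ and $y=x_1$. The spinor space splits into $d/2$ blocks. In each of them $(\alpha_1,\alpha,\beta)=\pm(\tau_1,\tau_3,\tau_2)$, where the $\tau_i$ are the Pauli matrices. The overall sign affects neither $B_j$ nor $H_2^2$, so we treat one block with the upper sign.

Then $B=\tau_1$ and $h=i\tau_2\partial_y+\kappa\tau_3$. The lower component vanishes at $y=0$ and the upper one at $y=a$. For $n\ge0$ put

$$
k_n=\frac{(n+\frac12)\pi}{a},\qquad \omega_n=\sqrt{k_n^2+\kappa^2},\qquad \tan2\delta_n=\frac{k_n}\kappa,\qquad \kappa\sinh\theta_n=(-1)^nk_n ,
$$

with $0<\delta_n<\pi/4$. The eigenvectors are

$$
f_n^+=\sqrt{\tfrac2a}\binom{\cos\delta_n\cos k_ny}{\sin\delta_n\sin k_ny},\qquad f_n^-=\sqrt{\tfrac2a}\binom{\sin\delta_n\cos k_ny}{-\cos\delta_n\sin k_ny}.
$$

By (8), the column $S_{nm}$ is the unique square-summable solution of

$$
\sum_nS_{nm}\cos(k_ny-\delta_n)=\sin(k_my-\delta_m),\qquad 0<y<a. \tag{15}
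$$

To solve (15), let $q=\kappa\sinh\theta$ and $v=y-a/2$, and define on the strip $|\operatorname{Im}\theta|<\pi/2$

$$
G(\theta)=e^{\theta/2}\cos qv-e^{-\theta/2}\sin qv,\qquad D(\theta)=\cos\frac{qa}2-\sin\frac{qa}2,\qquad \Phi=De^{-I/2},
$$

$$
I(\theta)=\frac1\pi\int_{-\infty}^\infty\chi(x)\tanh(\theta-x)\,dx,\qquad \chi(x)=2\arctan e^{-a\kappa\cosh x}. \tag{16}
$$

With $\epsilon_n=(-1)^{n(n+1)/2}$, the addition formulas give

$$
\cos(k_ny-\delta_n)=\frac{\epsilon_nG(\theta_n)}{\sqrt{2\cosh\theta_n}},\qquad \sin(k_ny-\delta_n)=\frac{(-1)^n\epsilon_nG(-\theta_n)}{\sqrt{2\cosh\theta_n}} . \tag{17}
$$

The function $I$ is odd and bounded up to the boundary of the strip. Its boundary values satisfy $I(x+\frac{i\pi}2)-I(x-\frac{i\pi}2)=2i\chi(x)$. Directly, $D(x+\frac{i\pi}2)/D(x-\frac{i\pi}2)=-ie^{i\chi(x)}$. Hence $\Phi$ extends to an entire function, and

$$
\Phi(\theta+i\pi)=-i\Phi(\theta),\qquad G(\theta+i\pi)=iG(\theta).
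$$

The zeros of $\Phi$ in the strip are exactly the $\theta_n$. With $\rho_n=e^{I(\theta_n)}$,

$$
\Phi'(\theta_n)=-\frac{\epsilon_na\omega_n}{\sqrt{2\rho_n}},\qquad \Phi(-\theta_n)=\epsilon_n\sqrt{2\rho_n}. \tag{18}
$$

Integrate the $i\pi$-periodic function $G(\theta)/[\Phi(\theta)\sinh(\theta+\theta_m)]$ around the part of the strip with $|\operatorname{Re}\theta|\le R$, where $a\kappa\sinh R\in\pi\mathbb Z$. The horizontal sides cancel. On the vertical sides $|D|\ge ce^{a|\operatorname{Im}q|/2}$, so the integrand is $O(e^{-R/2})$. The residues at $-\theta_m$ and at all the $\theta_n$ therefore sum to zero. By (17) and (18), this is exactly (15), with

$$
S_{nm}=\frac{(-1)^m\sqrt{w_nw_m}}{\sinh(\theta_n+\theta_m)},\qquad w_n=\frac{2\rho_n}{a\omega_n}. \tag{19}
$$

The entries of a column are $O(n^{-3/2})$, so this is the required solution.

The end term can also be summed. We have $\Omega f_n^\pm=\mp k_nf_n^\mp/2\omega_n^2$, so

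$$
t_n=-\frac{k_nS_{nn}}{\omega_n^2}=-\frac{\kappa^2\rho_n}{a\omega_n^4}.
$$

Apply the same contour, shifted slightly upward, to the periodic function $\Phi(-\theta)/[\Phi(\theta)\cosh^3\theta]$. Its residue at $\theta_n$ is $2\kappa t_n$. At $\theta=i\pi/2+u$ it equals

$$
-\frac{\Phi(i\pi/2-u)}{\Phi(i\pi/2+u)\sinh^3u}=-\frac{e^{\mu u+O(u^3)}}{\sinh^3u},\qquad \mu=I'(i\pi/2),
$$

and the residue there is $(1-\mu^2)/2$. An integration by parts in (16) evaluates $\mu$. We obtain

$$
\sum_nt_n=-\frac{1-\mu(\kappa)^2}{4\kappa},\qquad \mu(\kappa)=\frac a\pi\int_{-\infty}^\infty\frac{dk}{\cosh\big(a\sqrt{k^2+\kappa^2}\big)} . \tag{20}
$$

Since $\sum t_n$ converges locally uniformly, the argument at the start of this section applies without taking the difference $\delta$. The term $-1/4\kappa$ in (20) contributes $-1/4$ per block to $K_2^0$, and the exponentially decaying term contributes to $W_2$.

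**Result 2.** *For the bag rectangle, $K_2^0=d\,ab/4\pi t-d/8$ and*

$$
W_2=\frac d2\left[\frac b{2\pi}\int_{-\infty}^\infty\!\ln\big(1+e^{-2a\sqrt{k^2+\kappa^2}}\big)dk-\frac14\int_\kappa^\infty\!\mu(s)^2\frac{ds}s+\ln\det(1+C^2)\right], \tag{21}
$$

$$
C_{nm}=\frac{\sqrt{w_nw_m}\;e^{-b(\omega_n+\omega_m)/2}}{\sinh(\theta_n+\theta_m)} .
$$

*With (5), this gives the free energy of the rectangular guide for every $N\ge2$ and every $T$.*

The constant $-d/8$ is absent from the heat trace of the half-integer momenta, which proves that they are not the bag spectrum. It agrees with the known spinor coefficient for the four cones of angle $\pi$ on the doubled rectangle [16]. As a second check, $R_2\to d/8$ as $t\to\infty$, so $W_2\sim(d/8)\ln\kappa$ as $\kappa\to0$. This agrees with (21), because $\mu(0)=1$.

## 4. Thermal Casimir Effect in a Box

We now take $N=3$ and $d=4$, and begin with the wave guide at $T=0$. From (5) and (21), the energy per unit length is

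$$
E_2(a,b)=\frac{g(b/a)}{a^2},\qquad g(x)=-c_0x+c_1-U(x), \tag{22}
$$

where, with $a=1$ and $b=x$,

$$
U(x)=\frac1\pi\int_0^\infty\kappa\ln\det(1+C^2)\,d\kappa,\qquad c_1=\frac1{8\pi}\int_0^\infty\kappa\,\mu(\kappa)^2d\kappa .
$$

The constant $c_1$ has a closed form. By (20), $\pi\mu$ is the projection onto a plane of the function $\operatorname{sech}|\mathbf x|$ on $\mathbb R^3$. The two-dimensional Fourier transform of $\mu$ is therefore $\pi^2\xi^{-1}\operatorname{sech}(\pi\xi/2)\tanh(\pi\xi/2)$. Plancherel's theorem gives

$$
c_1=\frac\pi{32}\int_0^\infty\operatorname{sech}^2u\,\tanh^2u\,\frac{du}u .
$$

Now $\operatorname{sech}^2\tanh^2=\frac13\operatorname{sech}^2+\frac16(\operatorname{sech}^2)''$. Its Mellin transform is $\frac13 2^{2-s}\Gamma(s)[\eta(s-1)+2\eta(s-3)]$, where $\eta(s)=(1-2^{1-s})\zeta(s)$. Letting $s\to0$,

$$
c_1=-\frac\pi8\Big[\zeta'(-1)+10\,\zeta'(-3)+\frac{\ln2}{45}\Big]\simeq0.0377903,\qquad c_0\simeq0.0239886 . \tag{23}
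$$

Here we used the tabulated values $\zeta'(-1)\simeq-0.16542114$ and $\zeta'(-3)\simeq0.00537858$.

The function $U$ can be controlled without evaluating the determinant. Let $a=1$ and $x\ge1$, and write $\Delta=\det(1+C^2)$. By (13), $\Delta-1$ is a positive combination of exponentials $e^{-x\mathcal E}$ with $\mathcal E\ge\pi$. Hence $\Delta''\ge\pi|\Delta'|$, and by Cauchy–Schwarz $\Delta'^2\le(\Delta-1)\Delta''$. By (12), $\ln\Delta\le1/(2\sinh\pi)$, so $\Delta<1.045$. Therefore

$$
(\ln\Delta)''\ge\frac{\Delta''}{\Delta^2}\ge\frac\pi\Delta\,|(\ln\Delta)'|\ge3\,|(\ln\Delta)'| .
$$

Thus $U''\ge3|U'|$, and integration gives, for $x\ge1$,

$$
|U'(x)|\ge3U(x),\qquad U(x)\le U(1)e^{-3(x-1)},\qquad |U'(x)|\le|U'(1)|e^{-3(x-1)} . \tag{24}
$$

The energy is symmetric in $a$ and $b$, so $g(x)=x^{-2}g(1/x)$. Differentiating at $x=1$ gives $g'(1)=-g(1)$, which is the sum rule

$$
|U'(1)|-U(1)=2c_0-c_1\simeq0.010187 .
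$$

With (24), this yields $U(1)<0.005094$ and $|U'(1)|<0.015281$, and

$$
\tfrac32c_1-2c_0\le g(1)<c_1-c_0 . \tag{25}
$$

By Result 1, $g$ is strictly concave. It is positive at $x=1$ and negative for $x\ge c_1/c_0\simeq1.5753$, so it has a single zero $x_E>1$. By (24), $g(1.53)>0.001087-0.001039>0$.

The pressure on the walls separated by $b$ is $P_2=-g'(b/a)/a^4$. The symmetry gives, for $x\ge1$,

$$
g'(1/x)=x^3\big[3c_0x-2c_1+2U(x)-x|U'(x)|\big].
$$

By (24), the bracket is negative for $x\le2c_1/3c_0\simeq1.0502$. At $x=1.2$ it exceeds $0.01077-0.01007>0$. Collecting these facts gives the following.

**Result 3.** *At zero temperature the square guide with bag walls satisfies*

$$
0.0087<a^2E_2(a,a)=a^4P_2(a,a)<0.0139 . \tag{26}
$$

*The energy of the $a\times b$ guide is positive exactly when $1/x_E<b/a<x_E$, where*

$$
1.53<x_E<1.58 .
$$

*The pressure on the walls separated by $b$ is attractive for $b/a<x_P$ and repulsive for $b/a>x_P$, where*

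$$
0.83<x_P<0.96 .
$$

For comparison, the half-integer momenta give

$$
a^2E_2(a,a)=\frac1{8\pi^2}\sum_{(l,m)\ne(0,0)}\frac{(-1)^{l+m}}{(l^2+m^2)^2}\simeq-0.038 ,
$$

which has the opposite sign. Since the pressure increases with $T$, the square bag guide is repulsive at every temperature. The thermal sign change found for the square guide in [5] does not occur with bag walls.

We turn to the closed box. Result 1 reduces the sign of $P_3$ to that of $F_2(L_1,L_2,T)$, which is given by Result 2. At $T=0$ that sign is fixed by Result 3.

For the cube of side $L$, the energy is symmetric and homogeneous of degree $-1$ in the sides. Hence $E_3=-3L\,\partial E_3/\partial L_3$. By (14), $\partial E_3/\partial L_3>E_2(L,L)$, and (26) applies.

At high temperature, $\langle W_2\rangle_2$ and $\langle|\partial_L\ln\Delta|\rangle_3$ are exponentially small. Also, (5) gives $F_2^0=-7\pi^2L_1L_2T^4/180+\pi T^2/24$.

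**Result 4.** *Consider a box with bag walls and sides $L_1\ge L_2$ and $L_3$.*

1. *If $L_1/L_2\le x_E$, then at $T=0$ the pressure $P_3$ is attractive for every $L_3$. If $L_1/L_2<x_E$, the vacuum energy is positive for all sufficiently large $L_3$.*
2. *If $L_1/L_2>x_E$, then at $T=0$ there is exactly one length $L_3$ at which $P_3$ vanishes. The pressure is attractive below this length and repulsive above it.*
3. *The cube has $E_3<-0.026/L$ and attractive pressure $P_3=E_3/3L^3$ at $T=0$.*
4. *If $P_3<0$ at $T=0$, there is exactly one temperature at which $P_3$ changes sign.*
5. *As $T\to\infty$ at fixed sides,*

$$
P_3=\frac{7\pi^2T^4}{180}-\frac{\pi T^2}{24L_1L_2}+O(e^{-cT}).
$$

The $T^2$ term comes from the edges and has no counterpart in the antiperiodic tensor.

## 5. Concluding Remarks

We have obtained the thermal Casimir free energy of a massless fermion with the bag condition on all walls of a box. The observation of [1], that the pressure can change sign with the shape, remains true, and the change occurs at most once as a side is lengthened. The regions of attraction and repulsion, however, are different. The square guide is repulsive, and the end faces of a long box with nearly square cross-section attract. Both effects are due to the positive term $c_1/a^2$ in (22), which is generated by the corners and is missing from the antiperiodic model.

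The signs in Results 3 and 4 refer to the interior energy with the local power divergences removed, as in [1,5–7]. One consequence is independent of that convention. For a movable bag wall at distance $L$ from the closed end of a semi-infinite guide, the term $LF_{r-1}$ is cancelled by the other chamber. The remaining force, $-\langle|\partial_L\ln\Delta|\rangle_r$, is attractive at every distance and temperature.

Two problems are left open. For three confined directions the operator (7) is exact but has not been evaluated in closed form, so for the cube we have only a bound on the energy. Also, we have computed total energies and forces, and not the position-dependent energy-momentum tensor.

## References

[1] H. Queiroz, J. C. da Silva, F. C. Khanna, M. Revzen and A. E. Santana, *Generalized Bogoliubov Transformation, Fermion Field and Casimir Effect in a Box*, arXiv preprint (November 2003).

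[2] A. Chodos, R. L. Jaffe, K. Johnson, C. B. Thorn and V. F. Weisskopf, Phys. Rev. D **9** (1974) 3471.

[3] K. Johnson, Acta Phys. Pol. B **6** (1975) 865.

[4] S. A. Gundersen and F. Ravndal, Ann. Phys. (N.Y.) **182** (1988) 90.

[5] H. Queiroz et al., *Thermofield Dynamics and Casimir Effect for Fermions*, hep-th/0411228.

[6] A. Seyedzahedi, R. Saghian and S. S. Gousheh, Phys. Rev. A **82** (2010) 032517.

[7] Z. Mo and J. Jia, *Generalized Schlömilch's formulas and thermal Casimir effect of a fermionic rectangular box*, arXiv:1805.05049.

[8] P. Briet and D. Krejčiřík, *Spectral optimisation of Dirac rectangles*, J. Math. Phys. **63** (2022) 013502.

[9] *The square is the optimal Dirac rectangle*, arXiv:2612.22194.

[10] A. Hucht, *The square lattice Ising model on the rectangle I, II*, arXiv:1609.01963 and arXiv:1701.08722.

[11] O. Kenneth and I. Klich, Phys. Rev. Lett. **97** (2006) 160401; C. P. Bachas, J. Phys. A **40** (2007) 9089.

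[12] M. P. Hertzberg, R. L. Jaffe, M. Kardar and A. Scardicchio, *Attractive Casimir Forces in a Closed Geometry*, quant-ph/0509071.

[13] R. Mittra and S. W. Lee, *Analytical Techniques in the Theory of Guided Waves* (Macmillan, New York, 1971).

[14] S. Hellerman, JHEP **08** (2011) 130.

[15] K. Pankrashkin, *MIT bag in non-smooth convex domains*, arXiv:2509.20958.

[16] D. V. Fursaev and G. Miele, Nucl. Phys. B **484** (1997) 697.
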